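# Random walk in a tilted two-dimensional Brownian potential: stretched-exponential correction to anomalous diffusion and discontinuous velocity transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Metropolis walk on the square lattice in a Gaussian self-affine potential of Hurst exponent $H=1/2$ and amplitude $\sigma$, driven by a force $F$ at temperature $T$. We prove that the anomalous exponent is exactly $\mu=\kappa FT/\sigma^2$, where $4/\sqrt3\le\kappa\le 8/\pi$ solves a minimax problem, and we determine the order of the next term. Throughout the phase $\mu<1$, the distance covered at time $t$ is $t^{\mu}\exp[(\ln t)^{1/3+o(1)}]$, so the law $x\sim\xi(F)t^\mu$ holds with no finite prefactor. At $\mu=1$ the motion is already ballistic, so the velocity jumps at the critical force. Neither effect occurs in $d=1$. Both arise because a planar trap must be closed by a whole ridge, whose fluctuations carry an entropic cost.

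## I. Introduction

When a particle is driven through a frozen random landscape, its progress at long times is decided by rare deep traps (see the review [1]). We study this mechanism for the centered Gaussian potential with $U(0)=0$ and

$$\mathbb E\,[U(z)-U(w)]^2=\sigma^2|z-w| ,\tag{1}$$

tilted by a force $F>0$ along the $x$ axis.

In $d=1$ this is the biased Sinai model. Its behavior is known exactly in terms of $\mu=2FT/\sigma^2$ [2, 3]:

(i) for $\mu<1$, the ratio $x(t)/t^\mu$ has a nondegenerate limit law;

(ii) for $\mu=1$, one has $x(t)\sim t/\ln t$, and the velocity rises continuously from zero for $\mu>1$.

In $d=2$, Monthus and Garel [4] computed mean crossing times numerically. They inferred a zero-velocity phase with $x(t)\sim\xi(F)t^{\mu(F)}$, where $\mu\propto F^{a}$, $a\simeq0.6$, and $\xi\propto F^{-\nu}$, $\nu\simeq1.29$. They left open the optimization problem that should replace the one-dimensional barrier argument.

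Here we formulate that problem and analyze it beyond leading order. Let $t_L$ be the first time at which the walk started from the origin of $\mathbb Z^2$ reaches $x=L$. Probabilities $\mathbb P$ and averages $\mathbb E$ include both disorder and thermal noise.

**Theorem.** Let $\kappa\in[4/\sqrt3,\,8/\pi]$ be the constant of Eq. (9). For any $\sigma,F,T>0$, put $\mu=\kappa FT/\sigma^2$.

(i) If $\mu<1$, there is $c>0$ such that, for every $\epsilon>0$, with probability tending to one as $L\to\infty$,

$$c\,(\ln L)^{1/3}\le \ln L-\mu\ln t_L\le(\ln L)^{1/3+\epsilon}.\tag{2}$$

(ii) If $\mu\ge1$, **including $\mu=1$**, the motion is ballistic:

$$\lim_{M\to\infty}\limsup_{L\to\infty}\mathbb P(t_L>ML)=0.\tag{3}$$

Thus $L/t_L\to0$ for every $F<F_c=\sigma^2/(\kappa T)$, whereas $L/t_L$ stays of order one at $F_c$. Inverting (2) gives the displacement law of the abstract for the largest abscissa reached before time $t$.

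Several earlier works are close in spirit.

- Optimal barriers were studied in one dimension in [5].
- For biased walks on percolation clusters, Fribergh and Hammond [6] derived the displacement exponent from the tail of the trap depth, and conjectured zero speed at the threshold.
- Discontinuous speeds occur in specially constructed one-dimensional environments [7].
- Leading-order variational formulas for Gaussian excursion and disconnection events appear in [8].
- The exponent $1/3$ is familiar from Brownian motion pressed against a wall [9]. In our problem the wall is free to move, and we must show that this freedom gains less than the wall costs.

Section II sets up the dynamics and the Gaussian tools. Section III constructs the optimal trap, and Section IV gives the tail of the barrier distribution. Sections V and VI prove the upper and lower bounds on $t_L$. Section VII compares the result with the directed trap picture, and Section VIII concludes.

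## II. Master equation and decomposition of the potential

### A. Dynamics

The particle jumps from $z$ to a neighbor $w$ at rate $\min(1,e^{-[V(w)-V(z)]/T})$, where $V=U-Fx$. We measure lengths in units of $\sigma^2/F^2$ and energies in units of $\sigma^2/F$. Then

$$V=U-x,\qquad \sigma=1,\qquad \beta=\sigma^2/(FT),\qquad \mu=\kappa/\beta .$$

The lattice spacing becomes $F^2/\sigma^2$. We write it as $1$, since its value only affects constants. The letters $c,C$ denote positive constants that may change from line to line.

The walk is reversible, with weights $p(z)=e^{-\beta V(z)}$ and conductances $\gamma(z,w)=\min(p(z),p(w))$. Let $\mathcal D(f,g)=\sum_{\rm edges}\gamma\,\nabla f\,\nabla g$. Let $G_\Lambda(z,w)$ be the thermal mean of the time spent at $w$ before leaving $\Lambda$, and write $G=G_{\mathbb Z^2}$. For finite $\Lambda$, the function $u=G_\Lambda(z,\cdot)/p$ satisfies $\mathcal D(u,f)=f(z)$ whenever $f$ vanishes outside $\Lambda$.

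Standard network theory [10] gives $p(z)G_\Lambda(z,w)=p(w)G_\Lambda(w,z)$, $G_\Lambda(w,z)\le G_\Lambda(z,z)$ and

$$P_z(\text{hit }w\text{ before leaving }\Lambda)\le4G_\Lambda(z,w),\qquad G_\Lambda(z,z)\le\sum_{e\in\text{path}}\frac{p(z)}{\gamma(e)} .\tag{4}$$

Here $P_z$ is the thermal probability, and the path is any path from $z$ to $\Lambda^c$ or to infinity.

### B. Gaussian tools

We use a decomposition into finite-range pieces, as in [11]. Let $\chi$ be smooth, radial and supported in the unit disc, with $\int\chi\ne0$. Let $\zeta$ be a white noise on pairs $(u,s)$, each viewed as the *disc* of center $u$ and radius $s$. By scaling and isotropy, for a suitable normalization of $\chi$, the increments of $U$ are those of

$$\int\chi\Big(\frac{z-u}{s}\Big)\,\frac{\zeta(du\,ds)}{s}.\tag{5}$$

Restricting (5) to a family of discs defines the *field of that family*. Disjoint families give independent fields, whose increments have variance at most $|z-w|$. If all radii exceed $s$, the $i$-th derivatives ($i\ge1$) have standard deviation at most $Cs^{1/2-i}$. We use without further comment the resulting Gaussian tail bounds for suprema.

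Shifting $\zeta$ by $f\in L^2$ adds to $U$ the field *generated* by $f$. We need four facts.

**(a) Khatri–Šidák inequality [12].** If $E$ is a symmetric convex event and $Y$ is linear in $\zeta$, then $\mathbb P(E,|Y|\le r)\ge\mathbb P(E)\,\mathbb P(|Y|\le r)$.

**(b) Dual form of Talagrand's transport inequality [13].** If $\phi$ is a Lipschitz function of finitely many linear functionals of $\zeta$, then

$$\ln\mathbb E\,e^{\phi(\zeta)}\le\mathbb E\sup_f\big[\phi(\zeta+f)-\tfrac12\|f\|^2\big].\tag{6}$$

Our use of it extends an inequality of Vitale [14].

**(c) Cost of a shift.** The Cameron–Martin formula and Jensen's inequality give

$$\mathbb P(\zeta-f\in E)\ge\mathbb P(E)\,e^{-\|f\|^2/2-\mathbb E[\langle f,\zeta\rangle|E]},\qquad \big|\mathbb E[\langle f,\zeta\rangle|E]\big|\le\|f\|\sqrt{2\ln(1/\mathbb P(E))}.\tag{7}$$

**(d) Local shifts.** For every $\ell>0$, any $g\in C_c^\infty$ is generated by some $f$ carried by discs lying within distance $2\ell$ of $\operatorname{supp}g$, with

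$$\|f\|^2\le C\big(\ell^{-3}\|g\|_2^2+\ell\,\|\nabla^2g\|_2^2\big).\tag{8}$$

To prove (d), let $\chi_s$ be the dilate of $\chi$ of radius $s$ and integral one. Average Calderón's identity

$$g=\chi_r*\chi_r*g-2\int_0^r\chi_s*\partial_s\chi_s*g\,ds$$

over $r\in[\ell/2,\ell]$. This writes $g=\int_0^\ell s\,\chi_s*f(\cdot,s)\,ds$, which is (5) up to a constant. The moments of order $0$ and $1$ of $\partial_s\chi_s$ vanish, so $\|\partial_s\chi_s*g\|_2\le Cs\|\nabla^2g\|_2$. This gives (8).

## III. The optimal trap

### A. Minimax problem

Let $K(z,w)=\frac12(|z|+|w|-|z-w|)$ be the covariance of $U$. It is nonnegative and nondecreasing along rays from the origin. For a signed measure $\rho$, put $v(\rho)=\iint K\,d\rho\,d\rho$.

Given a finite positive measure $m$ on unit vectors $\theta$ and a bounded function $R\ge0$, let $\rho$ be the image of $m$ under $\theta\mapsto R(\theta)\theta$. Define

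$$J(R,m)=\int(1+x)\,d\rho-\tfrac12v(\rho),\qquad \kappa=\sup_m\inf_RJ(R,m).\tag{9}$$

The functional $J$ is concave in $m$. It is also **convex in $R$**, because $|z|$ is linear along rays and $|z-w|$ is convex.

**Proposition 1.** One has $4/\sqrt3\le\kappa\le8/\pi$. There is a positive measure $\rho$, even in $y$, with compact support $S\subset\{x>0\}$, such that $h=\int K(\cdot,w)\,d\rho(w)$ and $\Psi=h-x$ satisfy:

(i) $|\rho|=\kappa$ and $v(\rho)=2\kappa$, and on $S$ one has $\Psi=1$ and $\nabla\Psi=0$;

(ii) $|z-w|\le C|\arg z-\arg w|$ on $S$, and any sector of opening $\alpha$ has mass at most $C\alpha$;

(iii) $\Psi\ge1$ on a closed curve $\Gamma=\{R(\theta)\theta\}\supset S$, where $R>0$ has modulus of continuity $C\alpha\ln(e+1/\alpha)$.

### B. Construction

Take $n$ equally spaced rays, with $n$ a multiple of $12$. Impose $R\le r_*$, where $r_*$ is a large constant.

The mean of $|\theta-\theta'|$ under a product of identical probability measures is at most $\sqrt2$. Therefore

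$$J(1,m)\le2|m|-|m|^2/8,\qquad v(\rho)\ge\tfrac s4\,\rho(|z|\ge s)^2 .\tag{10}$$

By the finite-dimensional minimax theorem there is a saddle point, which we may take even in $y$. Its value and its mass are bounded independently of $n$ and $r_*$.

Now place masses $2/\sqrt3$ on the rays at $\pm30^\circ$. For equal radii, $J=4/\sqrt3$ whatever the radius. By convexity and symmetry, the saddle value is at least $4/\sqrt3$.

Optimality in $m$ says that $\Psi\ge1$ at each point $R_i\theta_i$, with equality if $m_i>0$. Hence the value is $v/2$. If $m_i>0$, then $-m_i^{-1}\partial J/\partial R_i$ is the mean of the two one-sided derivatives at $R_i$ of the concave function $r\mapsto\Psi(r\theta_i)$. So $R_i$ maximizes this function on $[0,r_*]$.

Let $n\to\infty$ along a subsequence. We obtain $\rho$, with angular marginal $m$, and a limiting value $v(\rho)/2$. We call this value $\kappa$ and identify it with (9) below. The limit has three properties:

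- on every ray, $\max_{r\le r_*}\Psi(r\theta)\ge1$;
- every point of $S$ maximizes $\Psi$ on its ray, with value $1$;
- $J(R,m)\ge\kappa$ for all continuous $R\le r_*$.

The measure $\rho$ is not carried by a line through the origin. Otherwise, choosing $R=0$ or $R=r_*$ on each of the two opposite rays would give $J\le2+4/r_*<4/\sqrt3$. Consequently $\Psi$ is strongly concave along rays on $[0,r_*]$, uniformly in $\theta$. Its maximizer $R(\theta)$ is thus unique, continuous and positive. It defines $\Gamma$.

### C. Regularity

**Vanishing gradient.** Let $z\in S$, and let $\alpha=\rho(\{z\})$. Let $q$ be the gradient at $z$ of $\Psi+\frac\alpha2|\cdot-z|$. Denote radial and tangential components by indices $r$ and $\tau$. Since each $|\cdot-w|$ is convex, for small $u$,

$$\Psi(z+u)\le1+q\cdot u-\tfrac\alpha2|u|+Cu_\tau^2 .$$

Take for $z+u$ the maximizer on a slightly rotated ray. Radial maximality at $z$ gives $q_ru_r\le\frac\alpha2|u_r|$. Also $|u|-|u_r|\ge u_\tau^2/(2|u|)$ and $\Psi(z+u)\ge1$. Hence

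$$0\le q_\tau u_\tau+Cu_\tau^2-\frac{\alpha u_\tau^2}{4|u|}.$$

Here $u\to0$ and $u_\tau$ can have either sign. This forces $\alpha=0$ and $q_\tau=0$.

Suppose that $|z|=r_*$. Since $0\le h(z)=1+x\le\sqrt{2\kappa r_*}$, the tangent at $z$ is nearly horizontal. Then $q_\tau=0$ requires $|\nabla h(z)|\ge1/2$. However,

$$\nabla h(z)=\frac12\int\Big(\frac z{|z|}-\frac{z-w}{|z-w|}\Big)d\rho(w)\tag{11}$$

is small for large $r_*$, by the second bound in (10). So the constraint is inactive on $S$, and $\nabla\Psi=0$ there. On $S$ we also get $x/|z|=\partial_rh>0$.

Integrating $z\cdot\nabla\Psi=0$ against $\rho$ gives $\int x\,d\rho=v(\rho)/2=\kappa$. Integrating $\Psi=1$ then gives $|\rho|=\kappa$. The pair $(R,m)$ satisfies the first-order conditions of the unconstrained convex–concave problem. Its value is therefore (9), and (i) is proved.

**Geometry of the support.** Take $z,z'\in S$, at angle $\alpha$ from each other. Write $n_z=(z-w)/|z-w|$. By (11) and $\nabla\Psi=0$,

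$$\int(n_z-n_{z'})\cdot(z-z')\,d\rho(w)=\kappa\Big(\frac z{|z|}-\frac{z'}{|z'|}\Big)\cdot(z-z')\le C\alpha^2 .\tag{12}$$

The integrand equals $\frac12(|z-w|+|z'-w|)\,|n_z-n_{z'}|^2\ge0$.

If $S$ is not contained in a line, $\int|\cdot-w|\,d\rho$ is strongly convex on bounded sets. The left side of (12) is then at least $c|z-z'|^2$, so $|z-z'|\le C\alpha$. If $S$ is contained in a line, that line misses the origin and the same bound is immediate.

Next let $w\in S$ lie angularly between $z$ and $z'$. By the bound just proved, the components of $n_z$ and $n_{z'}$ perpendicular to $w$ have opposite signs and modulus at least $c$. So (12) bounds the mass of such $w$ by $C\alpha^2/|z-z'|\le C\alpha$. This proves (ii).

By (ii), balls of radius $r$ have mass at most $Cr$. The integral $\int n_z\,d\rho$ therefore has modulus of continuity $Cr\ln(e+1/r)$. Strong radial concavity transfers this modulus to $R$, which proves (iii).

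**Upper bound on $\kappa$.** Let $\rho_0$ have density $\frac12(1+y^2)^{-3/2}$ on the line $x=1$. Since $\int|y-y'|\,d\rho_0=\sqrt{1+y^2}$, we have $\int K\,d\rho_0=\pi/4$ on that line. By Cauchy–Schwarz, every measure of mass $\kappa$ on the line has $v\ge\pi\kappa^2/4$. Moving $\rho$ radially onto the line gives $\kappa\le2\kappa-\pi\kappa^2/8$, that is $\kappa\le8/\pi$. ∎

## IV. Statistics of barriers

Let $\Theta$ be a closed arc of directions with $x>0$ that contains the directions of $S$.

**Proposition 2.** Fix $M$. Consider the event that every ray of $\Theta$ passes within distance $2$ of a site $w$ with $|w|\le MB$ and $V(w)\ge B$. For large $B$, its probability is at most

$$\exp(-\kappa B-cB^{1/3}).\tag{13}$$

The proof bounds the lowest barrier by a weighted average over $n\simeq AB^{1/3}$ rays. The weights are adapted to the disorder so as to favor low rays. We will fix a large $A$, and then a large even integer $Q$, with $n$ a multiple of $4Q$. Constants in this section do not depend on $A$ or $Q$ unless indicated.

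### A. Choice of the rays

Cut $\Theta$ into $n$ consecutive arcs whose sectors have mass $\kappa/n$. By Proposition 1(ii), each arc has length at least $c/n$. Draw $z_i=(x_i,y_i)$ independently from the normalized restriction of $\rho$ to the $i$-th sector.

Let $\varepsilon_{4j}$ be independent fair signs. Put $\varepsilon_{4j-2}=-\varepsilon_{4j}$, and $\varepsilon_i=0$ for odd $i$. Define

$$m_i=\frac\kappa n\Big(1+\frac{\varepsilon_i}2\Big),\qquad\rho_\varepsilon=\sum_im_i\delta_{z_i},\qquad u_{ij}=\frac{z_i-z_j}{|z_i-z_j|},$$

$$e_i=\frac\kappa2|z_i|-x_i-\frac12\sum_{j\ne i}m_j\,z_i\cdot u_{ij},\qquad \Delta=v(\rho_\varepsilon-\rho)+\sum_im_ie_i^2 .$$

We claim that

$$\mathbb E\,\Delta\le C/n^2.\tag{14}$$

Gather the arcs into blocks of four, of lengths $\alpha_j\ge c/n$ with $\sum\alpha_j\le\pi$. The difference $\rho_\varepsilon-\rho$ is a sum over blocks of independent centered measures of total mass zero. Each has $v\le C\alpha_j/n^2$. This bounds the first term of $\Delta$.

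Since $z_i\cdot\nabla\Psi(z_i)=0$,

$$e_i=-\frac12\int z_i\cdot\frac{z_i-w}{|z_i-w|}\,d(\rho_\varepsilon-\rho)(w).$$

The block containing $i$ contributes $O(1/n)$. Given $z_i$, the other blocks contribute independent centered terms, bounded by $Cn^{-1}\min(1,n\alpha_j/|i-4j|)$. Finally, $\sum_i\min(1,n\alpha_j/|i-4j|)^2\le Cn\alpha_j$. This proves (14).

We now fix points $z_i$ for which (14) holds when only the signs are averaged.

### B. Stiffness of the ridge

Move each $z_i$ to $\lambda_iz_i$, with $0\le\lambda_i\le C$, and put

$$\Xi(\lambda)=\tfrac12v\Big(\sum_im_i\delta_{\lambda_iz_i}\Big)-\sum_im_i\lambda_ix_i .$$

Direct expansion gives

$$\Xi(\lambda)=\sum_im_i\lambda_ie_i-\frac14\sum_{i\ne j}m_im_jD_{ij},\qquad D_{ij}=|Y_{ij}|-u_{ij}\cdot Y_{ij},\tag{15}$$

where $Y_{ij}=\lambda_iz_i-\lambda_jz_j$. We have $D_{ij}\ge(u_{ij}\wedge Y_{ij})^2/(2|Y_{ij}|)$. Proposition 1(ii) gives

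$$|u_{ij}\wedge Y_{ij}|=|\lambda_i-\lambda_j|\,\frac{|z_i\wedge z_j|}{|z_i-z_j|}\ge c|\lambda_i-\lambda_j| .$$

Hence $D_{ij}\ge c\,\omega_{|z_i-z_j|}(\lambda_i-\lambda_j)$, where $\omega_d(r)=r^2/(|r|+d)$.

Since $\Psi=1$ on $S$, we have $\sum m_ie_i=\Xi(1)=\frac12v(\rho_\varepsilon-\rho)$. Let $\bar\lambda$ be the mean of the $\lambda_i$. Because $D_{ij}\ge c(\lambda_i-\lambda_j)^2$, the remaining linear term $\sum m_i(\lambda_i-\bar\lambda)e_i$ is at most $C\Delta+\frac18\sum m_im_jD_{ij}$.

Divide the indices into $Q$ equal consecutive groups $I$, with means $\bar\lambda_I$. Let $d_{II'}\ge c/Q$ be the length of the smallest arc containing the arcs of both groups. The function $\omega_d$ is even and convex, and $\omega_d(2r)\le4\omega_d(r)$. Therefore

$$\operatorname*{avg}_{i\in I,\,j\in I'}\omega_d(\lambda_i-\lambda_j)\ge\operatorname*{avg}_{i\in I}\omega_d(\lambda_i-\bar\lambda_{I'})\ge\tfrac14\operatorname*{avg}_{i\in I}\omega_d(\lambda_i-\bar\lambda_I).$$

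Inserting these bounds in (15) yields

$$\Xi(\lambda)\le C\Delta-\frac cn\sum_I\sum_{i\in I}k_I\min\big((\lambda_i-\bar\lambda_I)^2,Q^{-2}\big),\qquad k_I=\frac1Q\sum_{I'}\frac1{d_{II'}} .\tag{16}$$

The stiffness $k_I$ grows at least logarithmically with $Q$, in the following sense. For $I$ in the first half, Cauchy–Schwarz gives

$$\Big(\sum_{j\le Q/2}\frac1j\Big)^2\le k_I\sum_{j\le Q/2}\frac{Q\,d_{I,I+j}}{j^2}.$$

The average of $d_{I,I+j}$ over $I$ is at most $Cj/Q$. The second half is symmetric, so

$$\operatorname*{avg}_I\,k_I^{-1}\le C/\ln Q.\tag{17}$$

### C. Exponential moment

A *configuration* consists of factors $\lambda_i\in[0,C]$ and sites $w_i$ with $|w_i-B\lambda_iz_i|\le2$. Sort configurations into classes according to the values $s_I$ of the $\bar\lambda_I$, rounded to multiples of $1/B$. There are at most $(CB)^Q$ classes.

For a given class, let $\mathcal M$ be the maximum of $\min_iV(w_i)$ over its configurations. The event of Proposition 2 implies $\mathcal M\ge B$ for some class.

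First suppose that $\operatorname{avg}s_I\le c_1$, with $c_1$ small. Apply (6) to $\phi=2\kappa\mathcal M$, bounding the minimum by the plain average. This gives

$$\ln\mathbb E\,e^{2\kappa\mathcal M}\le Cc_1B+C\sqrt B\le\kappa B/2 .$$

Such a class contributes at most $e^{-3\kappa B/2}$.

For the other classes we use $\kappa\min_iV(w_i)\le\sum m_iV(w_i)$, which holds for any choice of signs. In (6), the signs may depend on $\zeta$. The supremum over $f$ is then explicit:

$$\ln\mathbb E\,e^{\kappa\mathcal M}\le\mathbb E\sup_{\rm class}\Big[\sum_im_iU(w_i)+B\,\Xi(\lambda)\Big]+C.\tag{18}$$

For $i\in I$, let $P_i=Bs_Iz_i$. For $i=4j$, let $\xi_i$ be the value at $P_i$ of the field of discs with radius below $c_2Bs_I/n$. Choose $\varepsilon_i=-\operatorname{sign}\xi_i$, or toss a coin if $s_I=0$.

Rays with distinct even indices are separated by an angle at least $c/n$. For small $c_2$, the $\xi_{4j}$ are therefore independent, and

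$$\operatorname{Cov}\big(\xi_{4j},\,U(P_{4j})-U(P_{4j-2})\big)=\operatorname{Var}\xi_{4j}.$$

So the signs are independent and fair, (14) applies, and

$$\mathbb E\sum_im_iU(P_i)=-\frac\kappa{2n}\sum_j\mathbb E|\xi_{4j}|\le-c\sqrt{B/n}.\tag{19}$$

It remains to control the displacement from $P_i$ to $w_i$. Along a ray, $U$ is a Brownian motion. Brownian scaling gives

$$\mathbb E\sup_r\big[U(P_i+Brz_i)-U(P_i)-cBk_I\min(r^2,Q^{-2})\big]\le C(B/k_I)^{1/3}+o(1),$$

where $r$ ranges over a bounded interval containing $0$. Rounding to lattice sites and rounding the means cost $O(\ln B)$. Combining (14) and (16)–(19),

$$\ln\mathbb E\,e^{\kappa\mathcal M}\le B^{1/3}\big[CA^{-2}-cA^{-1/2}+C(\ln Q)^{-1/3}\big]+O_{A,Q}(\ln B).$$

The bracket is negative if we take first $A$ and then $Q$ large. Markov's inequality and the sum over classes prove (13). ∎

## V. First-passage times: upper bounds

### A. Traps as local events

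With $\mathbf e=(1,0)$, define

$$\Omega(z)=\sum_{k\ge0}e^{\beta k/4}\frac{p(z)}{\gamma(z+k\mathbf e,\,z+(k+1)\mathbf e)}\ \ge\ \max(1,G(z,z)).$$

Cauchy–Schwarz along horizontal lines gives, for finitely supported $f$, the Hardy inequality

$$\sum_z\frac{p(z)f(z)^2}{\Omega(z)}\le C\,\mathcal D(f,f).\tag{20}$$

Let $U_j$ be the field of discs with radius in $(2^{j-1},2^j]$, and $U_{\le j}$ that of discs with radius at most $2^j$. Let $A_j(z)$ be the event that, somewhere within distance $2^{j+1}$ of $z$,

$$|U_{\le j}-U_{\le j}(z)|>2^{3j/4}\quad\text{or}\quad|\nabla U_j|>2^{-j/4}.$$

Its probability is at most $C\exp(-c2^{j/2})$.

For large $b$, choose $j_0$ with $b^4\le2^{j_0}<2b^4$. Suppose that no $A_j(z)$ with $j\ge j_0$ occurs. Then $U-U_{\le j_0}$ has gradient at most $C/b$ within distance $2^{j_0+1}$ of $z$. Moreover, $|U(w)-U(z)|\le C|w-z|^{3/4}$ for $|w-z|\ge2^{j_0}$. Writing $\delta U(w)=U_{\le j_0}(w)-U_{\le j_0}(z)$, we get two implications.

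(i) If $\Omega(z)\ge e^{\beta b}$, then $\delta U(z+k\mathbf e)\ge b/2+k/8$ for some $k\le2^{j_0}$. This event has probability at most $Ce^{-b/16}$. The implication remains valid if $U$ is replaced by the field of any family of discs, and $-x$ by any function of $x$ with slope at most $-1/2$.

(ii) If $G(z,z)\ge e^{\beta b}$, apply (4) to lattice paths that follow the rays of $\Theta$ from $z$. One of the following must hold:

- $\delta U(w)\ge c|w-z|$ at some site with $Mb\le|w-z|\le2^{j_0}$;
- every such ray passes within distance $2$ of a site with $|w-z|\le Mb$ and $\delta U(w)-(w-z)\cdot\mathbf e\ge b-C\ln b$.

The first event has probability at most $e^{-2\kappa b}$ when $M$ is large. For the second, the larger discs are independent of it, and with probability at least $1/2$ they change these increments by $O(1)$. Proposition 2 thus bounds its probability by $\exp(-\kappa b-cb^{1/3})$.

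### B. Number of visited sites

Let $\Lambda=\{|x|<L,\ |y|<L^{3/2}\}$, and let $\mathcal R$ be the set of sites visited before leaving $\Lambda$. Let $E(z)$ be the translates of an event determined by the discs contained in a ball of radius $\ell\ge1$ around $z$.

The event that the walk comes within distance $\ell+2$ of $z$ does not depend on these discs. Summing over $z$,

$$\mathbb E\,\#\{z\in\mathcal R:E(z)\}\le C\ell^2\,\mathbb P(E)\,\mathbb E|\mathcal R| .\tag{21}$$

We apply this to the $A_j$ and to the events in (i) and (ii). For large $b$,

$$\mathbb E\,\#\{z\in\mathcal R:\Omega(z)\ge e^{\beta b}\}\le e^{-cb}\,\mathbb E|\mathcal R|,\tag{22}$$

$$\mathbb E\,\#\{z\in\mathcal R:G(z,z)\ge e^{\beta b}\}\le e^{-\kappa b-cb^{1/3}}\,\mathbb E|\mathcal R|.\tag{23}$$

To bound $\mathbb E|\mathcal R|$, put $u=G_\Lambda(0,\cdot)/p$, $u_0=1/p(\Lambda)$ and $f=\sqrt{u+u_0}-\sqrt{u_0}$. The elementary inequality $(r-s)(\ln r-\ln s)\ge4(\sqrt r-\sqrt s)^2$ gives

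$$4\mathcal D(f,f)\le\mathcal D\big(u,\ln(1+u/u_0)\big)=\ln\big(1+u(0)/u_0\big).$$

Since $u\le2f^2+u_0$, (20) yields

$$\sum_z\frac{G_\Lambda(0,z)}{\Omega(z)}\le C\Big[1+\ln\Omega(0)+\ln|\Lambda|+\beta\max_\Lambda\big(V(0)-V\big)\Big].$$

The right side has mean at most $CL$. Fix $b$ so that the factor in (22) is below $1/2$. By (4),

$$\mathbb E|\mathcal R|\le\tfrac12\mathbb E|\mathcal R|+Ce^{\beta b}L,\qquad\text{hence}\qquad\mathbb E|\mathcal R|\le CL.\tag{24}$$

It follows that the walk leaves $\Lambda$ through a horizontal side with probability $O(L^{-1/2})$. By (4) and reversibility, its thermal probability of hitting the side $x=-L$ is at most $4\Omega(0)\sum_wp(w)/p(0)$, with $w$ ranging over that side. This tends to zero in probability. So, with probability tending to one, $t_L$ is the exit time of $\Lambda$.

### C. Summation over the traps

Given the disorder and given $z\in\mathcal R$, the mean time spent at $z$ is at most $G(z,z)$. By (23) and (24), the mean total time spent at sites with $G(z,z)\le e^{\beta b_*}$ is at most

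$$CL\sum_{0\le b\le b_*}e^{(\beta-\kappa)b-cb^{1/3}}.\tag{25}$$

If $\beta\le\kappa$, the series converges with $b_*=\infty$. At $\beta=\kappa$ this is due entirely to the term $b^{1/3}$. Markov's inequality proves (3).

If $\beta>\kappa$, define $b_*$ by $\kappa b_*+\frac c2b_*^{1/3}=\ln L$. By (23), with probability tending to one, no deeper site is visited. Also (25) is $o(e^{\beta b_*})$. Hence $\ln t_L\le\beta b_*$ with probability tending to one, which is the first inequality in (2).

## VI. First-passage times: lower bound

We must show that the walk actually falls into a trap of nearly optimal shape. Forcing it along a prescribed path of length $B$ could cost $e^{-CB}$, which is too much. We steer it instead through about $B^{1/3}$ slabs, using reflection symmetry.

Fix a small $\delta>0$, and let $B$ be a large integer. In exponents of the form $C\delta$, the constant $C$ does not depend on $\delta$.

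### A. Crossing one slab

Consider a vertical slab of integer width $\ell\in[B^{1/2},B^3]$. Let $U'$ be the field of the discs contained in it. Let $V'=U'+V_0(x)$, where $-C\le dV_0/dx\le-1/2$.

For sites $z$ and $z'$ on the left and right edges, define the diamond $D(z,z')$ as the set of sites $w$ with

$$3\le(w-z)\cdot\mathbf e<\ell,\qquad|w-z|\le B^{3\delta}(w-z)\cdot\mathbf e,\qquad|z'-w|\le B^{3\delta}(z'-w)\cdot\mathbf e .$$

Let $q(z,z')$ be the thermal probability that the walk in $V'$, started at $z+3\mathbf e$, leaves the diamond at $z'$. Call the slab *typical* if

$$|U'(w)-U'(w')|\le\ln B\,(1+|w-w'|)^{1/2}$$

for all $w,w'$ within distance $B^5$ of $z$.

**Lemma 3.** There is an integer $Y$, with $|Y|\le2B^\delta\ell$, such that for each of the two points $z'=z+(\ell,\pm Y)$,

$$\mathbb P\big(\text{the slab is typical and }q(z,z')\ge e^{-B^{3\delta}}\big)\ge e^{-B^{3\delta}}.$$

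*Proof.* Work in the box $\Lambda'$ of half-side $B^4$ around $z$, with $p$ and $\Omega$ computed from $V'$. The slab is typical with probability tending to one. In that case $\ln\Omega\le C\ln^2B$ in the box.

Call a site *bad* if $\Omega>B^\delta$. Apply V.A(i) with $b=\delta\ln B/\beta$. With probability tending to one, no $A_j$ with $j\ge j_0$ occurs in the box. The remaining local events have probability at most $B^{-c\delta}$ and dependence range $Cb^4$. So, with probability tending to one, the bad sites in each ball of radius $\ln^5B$ are covered by a bounded number of balls of radius $Cb^4$.

Give each edge $\{w,w'\}$ the length $c_0\max(\Omega(w),\Omega(w'))^{-1/2}$, with $c_0$ small. The resulting distance then satisfies

$$d(w,w')\ge cB^{-\delta/2}\,|w-w'|/\ln^5B\qquad\text{for }|w-w'|\ge B^{2\delta}.$$

We now use Agmon's method [15]. Put $u=G_{\Lambda'}(w,\cdot)/p$, $g=d(w,\cdot)$ and $f=e^gu$. Edge by edge,

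$$\mathcal D(f,f)-\mathcal D(u,e^{2g}u)=\sum_{\{a,a'\}}2\gamma\, f(a)f(a')\,[\cosh(\nabla g)-1]\le4c_0^2\sum\frac{pf^2}\Omega .$$

Since $\mathcal D(u,e^{2g}u)=u(w)$, (20) gives $\sum pf^2/\Omega\le Cu(w)$. By (4),

$$P_w(\text{hit }w'\text{ before leaving }\Lambda')\le C\sqrt{\Omega(w)\Omega(w')}\;e^{\beta[V'(w)-V'(w')]/2-d(w,w')}.$$

This is at most $e^{-B^\delta}$ unless

$$|w'-w|<B^{2\delta}\quad\text{or}\quad|w'-w|<B^\delta\,(w'-w)\cdot\mathbf e.\tag{26}$$

By a union bound, with thermal probability at least $1/2$, (26) holds whenever the walk visits $w$ and later $w'$ before leaving $\Lambda'$.

Force the first $\lceil B^{2\delta}\rceil$ steps to go to the right. This has probability at least $\exp(-CB^{2\delta}\ln B)$. Afterwards, (26) makes the walk reach the right edge at a point $z'$ with $|z'-z|\le2B^\delta\ell$, without leaving $D(z,z')$ earlier.

There are at most $B^4$ possible endpoints. One of them therefore has $\mathbb E[q;\text{typical}]\ge2e^{-B^{3\delta}}$. Since $q\le1$, the claim follows for that endpoint. Reflection symmetry gives the other sign. ∎

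### B. Capture by a trap

An *attempt* starts at the site $z_0$ where the walk first reaches a column $x=x_0$. Reveal the trajectory so far, all discs meeting $\{x\le x_0\}$, and all discs of radius above $B^6$. Let $\psi$ be the field of the revealed discs. The other discs, which we call *fresh*, are independent of this information.

Call $z_0$ *regular* if

$$|\psi(w)-\psi(z_0)|\le B^\delta|w-z_0|^{1/2},\qquad|\nabla^i\psi(w)|\le B^\delta d^{1/2-i}\quad(i=1,2),$$

whenever $|w-z_0|\le B^4$ and $d=(w-z_0)\cdot\mathbf e\in[1,2B^3]$.

**Proposition 4.** Suppose that $z_0$ is regular. With conditional probability at least $\exp(-\kappa B-B^{1/3+C\delta})$, the walk needs a time at least $\exp(\beta B-B^{1/3+C\delta})$ to reach the column $x_0+2B^3$.

*Proof.* We place the trap at abscissa $x_0+B^3$ and take its center as origin. Its ordinate is chosen in Step 2.

**Step 1: the optimal shift.** The profile $Bh(z/B)$ is generated by

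$$f^*(u,s)=s^{-1}\int\Big[\chi\Big(\frac{Bw-u}s\Big)-\chi\Big(\frac{-u}s\Big)\Big]d\rho(w),\qquad\|f^*\|^2=2\kappa B.$$

Let $f_1$ be its restriction to $s\le B^2$, and let $h_1$ be the field generated by $f_1$. The function $f_1$ is carried by fresh discs, and $h_1$ vanishes for $|z|>3B^2$.

Since $|f^*|\le CB/s^2$, we have $\|f^*-f_1\|\le C$. For the same reason, the $i$-th derivatives of $Bh(z/B)-h_1$ are $O(B^{1-2i})$ for $i=1,2$. As $h$ is nondecreasing along rays, $V_0(x)=h_1(x,0)-x$ has slope in $[-C,-1/2]$ for $x<0$.

**Step 2: the route.** Choose $\eta>0$ such that $\Psi(-r,0)\le1/4$ for $r\le\eta$. Put

$$r_0=B^3,\qquad \ell_k=\lceil r_kB^{-1/3}\rceil,\qquad r_{k+1}=r_k-\ell_k,$$

and stop at the first $r_n\le\eta B$. Then $n\le CB^{1/3}\ln B$.

Apply Lemma 3 to each slab $-r_k<x<-r_{k+1}$, obtaining integers $Y_k$. Start from $z_n=(-r_n,0)$ and go backwards, always choosing the sign that moves toward the axis. This gives points $z_k=(-r_k,y_k)$ with $|y_k|\le2B^\delta\ell_k$, and it fixes the position of the trap relative to $z_0$.

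The diamonds $D(z_k,z_{k+1})$ and their neighboring sites lie in both of the sets

$$\mathcal W=\{|y|\le B^{4\delta-1/3}|x|,\ x\le-r_n\},\qquad\mathcal C=\{w:|w-z_0|\le B^{4\delta}(w-z_0)\cdot\mathbf e\}.$$

**Step 3: removing the past and the transverse force.** We add two corrections $g'$ and $g''$.

Let $g'$ be $-(\psi-\psi(z_0))$ times a smooth cutoff. The cutoff equals one on $\mathcal C\cap\{2\le d\le\frac32B^3\}$, and vanishes outside the doubled cone and outside $1\le d\le2B^3$. Split $g'$ dyadically in $d$, and apply (8) with $\ell=d/10$. By regularity, each piece is generated by fresh discs with norm at most $B^{C\delta}$.

Let $g''$ be $-(h_1(x,y)-h_1(x,0))$ times a smooth cutoff. This cutoff equals one on $\mathcal W$, and vanishes outside the doubled wedge and for $x\ge-r_n/2$. At $|x|\simeq r$, the wedge has width of order $\ell=rB^{4\delta-1/3}$. There $|\nabla^2h_1|\le CB/r^2$ by (11). Since $h_1$ is even in $y$,

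$$|g''|\le C\ell^2B/r^2\le B^{1/3+C\delta},\qquad|\nabla^2g''|\le CB/r^2 .$$

By (8), the dyadic piece at distance $r$ has squared norm at most $C\ell^2B^2/r^3\le B^{1/3+C\delta}$.

Thus $g=g'+g''$ is generated by a fresh $f_2$ with $\|f_2\|\le B^{1/6+C\delta}$. The function $g''$ vanishes on $BS\cup\{0\}$, and $\psi$ varies there by $O(1)$. Hence

$$\langle f^*,f_2\rangle=\int[g(Bw)-g(0)]\,d\rho(w)=O(1).$$

So $f=f_1+f_2$ satisfies

$$\tfrac12\|f\|^2\le\kappa B+B^{1/3+C\delta}.\tag{27}$$

**Step 4: the remaining noise.** Let $Z$ be the field of the fresh discs contained in no slab. Let $\mathcal N$ be the set of points within distance $2$ of $B\Gamma$ or of the segment $[z_n,0]$. We require:

- $|Z-Z(0)|\le B^{-10}$ on the diamonds, on their neighboring sites, and at the sites $z_k$ and $z_k+\mathbf e$;
- $|Z-Z(0)|\le B^{1/3+\delta}$ on $\mathcal N$.

To estimate the probability, put $i=\lceil20/\delta\rceil$. In a slab, at distance $d\ge1$ from its edges, only discs of radius at least $d/2$ contribute to $Z$. So with probability at least $1/2$, throughout the region concerned,

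$$|\nabla^iZ|\le B^\delta d^{1/2-i},\qquad|Z(w)-Z(w')|\le\ln B\,(1+|w-w'|)^{1/2}.$$

This is a symmetric convex event. On it, both requirements follow from finitely many linear conditions.

For the first, cover the part $d\ge B^{2\delta}$ of each diamond by $B^{C\delta}$ squares of side about $dB^{-\delta}$. At their centers, require the Taylor coefficients of $Z-Z(0)$ of order below $i$ to be smaller than a suitable negative power of $B$. Treat the $B^{C\delta}$ sites with $d<B^{2\delta}$ individually.

For the second, impose $|Z-Z(0)|\le1$ at points spaced by $B^{2/3}$ along the curve and the segment. By Proposition 1(iii), $CB^{1/3}\ln B$ points suffice.

In total there are at most $B^{1/3+C\delta}$ conditions, each of probability at least a negative power of $B$. We combine them by the Khatri–Šidák inequality. Let $E$ be the intersection of the resulting event with the $n$ events of Lemma 3. These $n+1$ events depend on disjoint families of discs, so

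$$\mathbb P(E)\ge\exp(-B^{1/3+C\delta}).$$

The slab fields vanish for $x\ge0$. On $E$, the fresh part of $\langle f^*,\zeta\rangle$ is therefore

$$\int[Z(Bw)-Z(0)]\,d\rho(w)=O(B^{1/3+\delta}).$$

The shift $f$ differs from the fresh part of $f^*$ by a vector of norm at most $B^{1/6+C\delta}$. So (7) and (27) give

$$\mathbb P(\zeta-f\in E)\ge\exp(-\kappa B-B^{1/3+C\delta}).\tag{28}$$

**Step 5: the walk on this event.** On each diamond and its neighbors, the true potential equals the potential $V'$ of Lemma 3, up to a constant and an error $B^{-10}$.

By the matrix-tree theorem, an exit probability is a ratio of sums of products of conductances, with one factor per site. A diamond has at most $B^6$ sites, so $q$ changes by a bounded factor. The three steps from $z_k$ to $z_k+3\mathbf e$ have probability at least $e^{-CB^\delta}$. Hence the walk follows the route to $z_n$ with probability at least $\exp(-B^{1/3+C\delta})$.

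Near the trap, the slabs have width $O(B^{2/3})$. Their fields are $O(B^{1/3}\ln B)$ by typicality. Therefore, on $\mathcal N$,

$$V(z)-V(0)=B\Psi(z/B)+O(B^{1/3+C\delta}).$$

So $V-V(0)\le B/3$ on the segment. On the ring of sites within distance $2$ of $B\Gamma$, we have $V-V(0)\ge B-B^{1/3+C\delta}$.

Apply (4) and reversibility with $\Lambda=\mathbb Z^2\setminus\{0\}$. The probability of reaching the ring from $z_n$ before the origin is at most

$$4\sum_{w\in\rm ring}\ \sum_{e\subset[z_n,0]}\frac{p(w)}{\gamma(e)}=o(1).$$

Starting from the origin, the probability of being at $w$ at a given time is at most $p(w)/p(0)$. Each visit lasts at least one time unit with probability at least $e^{-4}$. So the ring is hit before time $t$ with probability at most

$$e^4(t+1)\sum_{w\in\rm ring}\frac{p(w)}{p(0)}.$$

This is $o(1)$ for $t=\exp(\beta B-B^{1/3+C\delta})$, after enlarging $C$. The ring must be crossed before the column $x_0+2B^3$ is reached. Together with (28), this proves the proposition. ∎

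### C. Repeated attempts

Let $B$ be the largest integer with $\kappa B+B^{1/3+C'\delta}\le\ln L$, where $C'$ exceeds the constant of Proposition 4. Start attempts at the columns $0,2B^3,4B^3,\dots$ The outcome of each attempt is known when the next one starts.

We check that most attempts are regular. Since $\ln L=O(B)$, with probability tending to one, the field of discs with radius above $B^6$ has $i$-th derivatives at most $B^{4-6i}$ ($i=1,2$) within distance $B^4$ of the box of Section V.B. These discs then do not spoil regularity.

For the other revealed discs, a violation of regularity (with the bounds halved) is a local event. It has range $CB^6$ and probability at most $e^{-B^\delta}$. By (21) and (24), the mean number of such sites in $\mathcal R$ is $o(L/B^3)$.

So, with probability tending to one, at least $L/(5B^3)$ regular attempts are completed before $t_L$. The probability that this many regular attempts all fail is at most

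$$\exp\Big[-\frac L{5B^3}\,e^{-\kappa B-B^{1/3+C\delta}}\Big]\to0 .$$

Hence $\ln t_L\ge\mu^{-1}\ln L-(\ln L)^{1/3+C''\delta}$ with probability tending to one. Since $\delta$ is arbitrary, this is the second inequality in (2). The theorem is proved. ∎

## VII. Discussion: comparison with the directed trap model

### A. Origin of the differences with $d=1$

The following picture summarizes the proofs. In $d=1$, a trap of depth $B$ needs one high point. In $d=2$, it needs a ridge of length of order $B$, on which the potential must stay above a threshold.

Raising a piece of the ridge of length $\ell$ by its natural fluctuation $\sqrt\ell$ costs $\ell^{3/2}/B$. The ridge therefore breaks into $B^{1/3}$ pieces of length $B^{2/3}$, each costing a constant. Each piece can also move sideways to find higher ground. By power counting this gain is of the same order, but the logarithmic stiffness (17) makes it smaller.

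The effective distribution of trapping times thus carries an extra factor $\exp[-(\ln\tau)^{1/3+o(1)}]$ relative to $\tau^{-1-\mu}$. This factor speeds up the anomalous phase, and it keeps the mean trapping time finite at $\mu=1$.

### B. Relation to the numerical exponents

The transverse direction does lower the barriers, as proposed in [4]. At leading order, however, it only replaces the coefficient $2$ by $\kappa\in[2.30,2.55]$. The asymptotic exponent is $a=1$, as in $d=1$.

A trap of depth $\sigma^2/F$ has size $\sigma^2/F^2$, which corresponds to $\nu=2$. This length is not the prefactor of $t^\mu$, since by (2) that prefactor diverges with time.

We add a heuristic remark. If the correction has a definite coefficient, scaling gives the local slope

$$\mu_{\rm eff}\simeq\mu+{\rm const}\times\mu^{1/3}(\ln t)^{-2/3}.$$

Over a limited window, this mixture of $F$ and $F^{1/3}$ can resemble an intermediate power such as $F^{0.6}$. We do not claim a quantitative account of the data of [4]. Those data concern thermally averaged times in finite boxes and a Weierstrass–Mandelbrot potential, whereas our theorem concerns the passage time itself in the Gaussian potential (1).

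## VIII. Conclusion

For the driven walk in the planar Brownian potential, we have proved that $\mu=\kappa FT/\sigma^2$ at every force and temperature. We have shown that the anomalous law has a stretched-exponential correction of exponent $1/3$, and that the walk is ballistic at the critical force itself. The main tools are the convexity of the trap problem along rays and a choice of escape rays adapted to the disorder.

Three questions remain open here. We have not found $\kappa$ in closed form. We have not removed the $\epsilon$ in (2), and the Brownian nature of the ridge suggests that the exact coefficient involves the first zero of the Airy function. Finally, for $F\ge F_c$ we have shown that $L/t_L$ stays of order one, but not that it converges.
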